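\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\loc}{{\textup{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

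\begin{document}

\title[A converse to H\"ormander's estimate]{A converse to H\"ormander's $L^2$ estimate with an arbitrary constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every constant $C$, we determine the weights on an open Riemann surface for which H\"ormander's estimate holds with constant $C$ after adding an arbitrary strictly subharmonic function. They are exactly the weights produced by twisted estimates of Donnelly-Fefferman type. We prove a version for vector bundles, and we reduce the same problem for top-degree forms in any dimension to curves. As applications, we obtain a sharp openness property of H\"ormander's estimate and a formula for the uniform distance from a continuous function to the plurisubharmonic functions.
\end{abstract}

\keywords{H\"ormander's estimate, converse $L^2$ theory, twisted $L^2$ estimates, $L^2$-optimal metrics}

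\subjclass[2020]{32W05, 32U05, 32L15, 31A05}

\maketitle

\section{Introduction}

H\"ormander's $L^2$ estimate \cite{Hor65,Dem82} turns the plurisubharmonicity of a weight into an existence theorem for the $\dbar$-equation. Many applications need weights that are not plurisubharmonic. Such weights occur in the estimates of Donnelly-Fefferman \cite{DF83}, Ohsawa-Takegoshi \cite{OT87} and Berndtsson-Charpentier \cite{BC00}, and in B\l ocki's proof of the Suita conjecture \cite{Blo13}. These estimates can be obtained by \emph{twisting}: the unknown is multiplied by a non-holomorphic factor, and the error is absorbed by the curvature. We show that in dimension one this procedure accounts for every weight that satisfies H\"ormander's estimate in the following sense, and for the best constant.

\begin{definition}\label{def H}
Let $E$ be a holomorphic vector bundle over a complex manifold $X$ of dimension $n$, let $h$ be a singular Hermitian metric on $E$ whose dual is locally integrable, and let $1\le q\le n$. The \emph{H\"ormander constant} $H_q(X,h)\in[0,+\infty]$ is the least $C$ with the following property. For every Stein open set $U\subset X$, K\"ahler metric $\omega$ on $U$, smooth strictly plurisubharmonic function $\phi$ on $U$ and $\dbar$-closed $E$-valued $(n,q)$-form $f$, there is a solution of $\dbar u=f$ with
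\begin{equation}\label{eq H}
\int_U|u|^2_{\omega,h}e^{-\phi}dV_\omega\le C\int_U\inner{B_{\omega,\phi}^{-1}f,f}_{\omega,h}e^{-\phi}dV_\omega
\end{equation}
whenever the last integral is finite. Here $B_{\omega,\phi}=[i\ddbar\phi,\Lambda_\omega]$.

The constant $\widehat H_q(X,h)\ge H_q(X,h)$ is defined in the same way, with the trivial line bundle and its metric $e^{-\phi}$ replaced by an arbitrary smooth Nakano positive Hermitian holomorphic vector bundle $F$ on $U$.

A \emph{weight} is a real function $\varphi$ with $\varphi,e^{\varphi}\in L^1_\loc$, and $H_q(X,\varphi)$ denotes the constant of the metric $e^{-\varphi}$. When $n=1$ we omit the index $q$.
\end{definition}

For a continuous metric on a trivial bundle over a domain in $\CC^n$, the inequality $H_1\le1$ says that the metric is \emph{$L^2$-optimal}. This case is now well understood. After a first converse by Berndtsson \cite{Ber98}, Deng-Ning-Wang \cite{DNW21} proved that smooth $L^2$-optimal weights are plurisubharmonic, and Deng-Ning-Wang-Zhou \cite{DNWZ23} proved that smooth $L^2$-optimal metrics are Nakano semi-positive. Liu \cite{Liu25} derived B\l ocki's twisted estimate and the optimal $L^2$ extension theorem on planar domains from $L^2$-optimality, and concluded that continuous $L^2$-optimal metrics are Griffiths semi-positive. The regularity assumption was then weakened, and other bidegrees were treated, by Liu \cite{Liu26}, Matsumura \cite{Mat26} and Liu-Zhang \cite{LZ26}. Constants larger than $1$ appear in the multiple coarse conditions of \cite{DNW21,DNWZ23,HI21}, but these concern all tensor powers of $h$ at once. The basic question about a single metric remains.

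\begin{question}\label{question}
Which metrics have a finite H\"ormander constant, and what is its value?
\end{question}

Bounded perturbations of plurisubharmonic weights are the obvious examples. There are others, even with constants arbitrarily close to $1$ (Example \ref{exa log}). Our main theorem answers Question \ref{question} for weights in dimension one. For a subharmonic function $\psi$, we write $\psi_{z\bar z}$ for the density of the absolutely continuous part of $\partial^2\psi/\partial z\partial\bar z$ in a local coordinate.

\begin{theorem}\label{thm weights}
Let $\varphi$ be a weight on an open Riemann surface $X$ and let $1\le C<+\infty$. Then $H(X,\varphi)\le C$ if and only if there are a subharmonic function $\psi$, a function $\gamma\in W^{1,2}_\loc(X,\CC)$ and a measurable function $b$ such that, almost everywhere,
\begin{equation}\label{eq decomposition}
\varphi=\psi+2\re\gamma+b,\qquad 0\le b\le\log C,\qquad|\gamma_{\bar z}|^2\le(1-e^{-b})\,\psi_{z\bar z}.
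\end{equation}
\end{theorem}

If $C=1$, then $b=0$ and $\gamma$ is holomorphic, so $\varphi$ is subharmonic. In general, \eqref{eq decomposition} plays for $\dbar$ the role that the Helson-Szeg\H o decomposition \cite{HS60} plays for the Hilbert transform. If the value of the constant is ignored, $\gamma$ can be taken real. The condition then becomes the hypothesis of the twisted estimates in \cite{BC00,Blo13}, which is therefore necessary as well as sufficient.

\begin{corollary}\label{cor real}
A weight $\varphi$ on an open Riemann surface has a finite H\"ormander constant if and only if $\varphi-\psi-2\gamma\in L^\infty$ for some subharmonic $\psi$ and some real $\gamma\in W^{1,2}_\loc$ satisfying $|\gamma_z|^2\le\theta\,\psi_{z\bar z}$ with a constant $\theta<1$.
\end{corollary}

For vector bundles we use the constant $\widehat H$, in analogy with the role of matrix-valued tests in Paulsen's similarity theorem \cite{Pau84}. The twist is now a non-holomorphic isomorphism with a positively curved bundle.

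\begin{theorem}\label{thm bundles}
Let $h$ be a continuous Hermitian metric on a holomorphic vector bundle $E$ over an open Riemann surface $X$, and let $C<+\infty$. Then $\widehat H(X,h)\le C$ if and only if the following holds. For every open $V\Subset X$ and every $C'>C$ there are a smooth Hermitian holomorphic vector bundle $(E_0,h_0)$ on $V$, with curvature $\Theta_0\,dz\wedge d\bar z$ and $\Theta_0>0$, and a smooth isomorphism $g:E|_V\to E_0$ such that
\begin{equation}\label{eq twist}
|s|_h^2+\inner{\Theta_0^{-1}g_{\bar z}s,g_{\bar z}s}_{h_0}\le|gs|^2_{h_0}\le C'|s|^2_h,\qquad s\in E|_V.
\end{equation}
If $E$ has rank one, then $\widehat H(X,h)=H(X,h)$.
\end{theorem}

The next result carries these characterizations to top-degree forms in every dimension, which is the setting of \cite{Mat26}. By a \emph{curve} we mean a connected, locally closed complex submanifold of dimension one.

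\begin{theorem}\label{thm curves}
Let $h$ be a continuous Hermitian metric on a trivial bundle over a domain $X\subset\CC^n$. Then for $1\le q\le n$,
$$H_n(X,h)=\sup_{\Sigma}H(\Sigma,h|_\Sigma)\le H_q(X,h),$$
where $\Sigma$ runs over the curves in $X$. The same holds with $\widehat H$ in place of $H$.
\end{theorem}

For $q<n$ this gives only a necessary condition. We do not know whether $H_q(X,\varphi)=H_n(X,\varphi)$ for all continuous weights.

Our first application is that H\"ormander's estimate improves itself.

\begin{corollary}\label{cor open}
Consider weights on an open Riemann surface $X$, or continuous weights on a domain $X\subset\CC^n$, and put $\vartheta(\varphi)=1-1/H_n(X,\varphi)$. If $p_1,\dots,p_k\ge1$ and $\sum p_j\vartheta(\varphi_j)<1$, then
$$\vartheta\Big(\sum p_j\varphi_j\Big)\le\sum p_j\vartheta(\varphi_j).$$
In particular, if $H_n(X,\varphi)\le C$, then $H_n(X,p\varphi)<+\infty$ for $1\le p<C/(C-1)$. This range of $p$ is sharp.
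\end{corollary}

The second holds in every degree. The case where the distance below vanishes corresponds to the multiple coarse characterization of plurisubharmonicity in \cite{DNW21}.

\begin{corollary}\label{cor distance}
Let $\varphi$ be a continuous weight on a domain $X\subset\CC^n$. For every $1\le q\le n$, the following equality holds in $[0,+\infty]$:
$$\lim_{k\to\infty}\frac{\log H_q(X,k\varphi)}{k}=\inf\{d\ge0:\ \varphi-d\le\psi\le\varphi\text{ for some }\psi\in\mathrm{PSH}(X)\}.$$
\end{corollary}

Sufficiency in Theorems \ref{thm weights} and \ref{thm bundles} is a variant of the known twisting argument, and the new point is necessity. When $C=1$ one can concentrate $e^{-\phi}$ at a point and read off the curvature there. When $C>1$ there is no pointwise condition on $h$, and $\psi$ and $\gamma$ have to be constructed. We first extend the dual form of \eqref{eq H} to test metrics with curvature of either sign. This makes it a linear inequality on a convex cone of matrix-valued measures, and the Hahn-Banach theorem then produces the twist.

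Section \ref{ss prelim} contains the dual inequality and some curvature formulas. Section \ref{ss test} removes the sign condition on the test metrics. Section \ref{ss twist} proves Theorems \ref{thm bundles} and \ref{thm weights} and Corollary \ref{cor real}. Section \ref{ss higher} proves Theorem \ref{thm curves} and the two applications.

\section{Preliminaries}\label{ss prelim}

\subsection{The dual inequality}
Let $U,\omega,F$ be as in Definition \ref{def H}. Put $G=F^*$, and let $K_G$ be minus the Chern curvature of $G$. For $\alpha\in C_c^\infty(U,\mathrm{Hom}(E,G))$, let $\Xi_\alpha$ be the real $(1,1)$-form associated with the Hermitian form
$$v\longmapsto C|\dbar\alpha(\bar v)|^2-\inner{K_G(v,\bar v)\alpha,\alpha}.$$
Homomorphisms always carry the Hilbert-Schmidt norm. The following duality is standard; compare \cite{Liu26,Mat26}.

\begin{lemma}\label{lem dual}
The estimate \eqref{eq H} holds for $q=n$ and the data $U,\omega,F$ if and only if $\int_U\Xi_\alpha\wedge\omega^{n-1}\ge0$ for all such $\alpha$.
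\end{lemma}

\begin{proof}
On $(n,n)$-forms the curvature operator is the $\omega$-trace of the curvature of $F$. The inequality therefore says that $\|\alpha\|_*^2\le C\|\dbar\alpha\|^2$, where $\|\cdot\|_*$ is dual to the norm of $f$ in \eqref{eq H}. Both sides are finite because $h^*$ is locally integrable. The equation $\dbar u=f$ means that $\int f\wedge\alpha=\int u\wedge\dbar\alpha$ for all $\alpha$. One implication now follows from the Cauchy-Schwarz inequality. For the other, apply the Hahn-Banach theorem to the functional $\dbar\alpha\mapsto\int f\wedge\alpha$.
\end{proof}

\subsection{Hermitian bundles on open Riemann surfaces}\label{ss surfaces}
Let $X$ be an open Riemann surface. Every open subset of $X$ is Stein, holomorphic vector bundles on it are trivial, and the $\dbar$-equation is solvable on it \cite{For81}. Fix a holomorphic immersion $z:X\to\CC$, which exists by \cite{GN67}. On a Riemann surface we write from now on
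$$\partial=\partial/\partial z,\qquad\dbar=\partial/\partial\bar z,\qquad\Delta=\partial\dbar,$$
and we integrate against the pull-back of Lebesgue measure.

Small translations in $z$ are defined and injective near any compact set. We can therefore convolve there with $\kappa_\eps=\eps^{-2}\kappa(\cdot/\eps)$, where $\kappa$ is a fixed smooth radial probability density supported in the unit disc $\DD$.

Let $G$ be a smooth Hermitian holomorphic vector bundle. Denote by $D$ and $\bar D=\dbar$ the Chern derivatives along $\partial/\partial z$ and $\partial/\partial\bar z$. Then $K_G=\bar DD-D\bar D$, and $K_G=\Delta\phi$ for the metric $e^\phi$. For compactly supported sections, integration by parts gives
\begin{equation}\label{eq Bochner}
\int|\bar Ds|^2=\int|Ds|^2+\int\inner{K_Gs,s}.
\end{equation}
If $N$ is a smooth endomorphism of $G$ with adjoint $N^\dagger$, then $\bar D+N$ is again a holomorphic structure \cite{KM58}. For the same metric, its Chern derivative is $D-N^\dagger$, so $K_G$ is replaced by
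\begin{equation}\label{eq change}
K_G-DN-(DN)^\dagger+N^\dagger N-NN^\dagger .
\end{equation}

By Lemma \ref{lem dual}, $\widehat H(X,h)\le C$ means that
\begin{equation}\label{eq dual}
\int\inner{K_G\alpha,\alpha}\le C\int|\dbar\alpha|^2
\end{equation}
for all open $U\subset X$, all $G$ on $U$ with $K_G>0$ and all $\alpha\in C_c^\infty(U,\mathrm{Hom}(E,G))$. The inequality $H(X,h)\le C$ means the same for line bundles $G$. For a weight $\varphi$, it reads
\begin{equation}\label{eq dual scalar}
\int|\alpha|^2\Delta\phi\;e^{\phi+\varphi}\le C\int|\dbar\alpha|^2e^{\phi+\varphi}.
\end{equation}

\section{Test metrics of arbitrary curvature}\label{ss test}

In this section $X$ is an open Riemann surface, $E=X\times\CC^r$, $|s|_h^2=s^*hs$ and $w=h^{-1}$. We assume that
\begin{equation}\label{eq standing}
h\text{ is continuous, and either }\widehat H(X,h)\le C,\text{ or }r=1\text{ and }H(X,h)\le C.
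\end{equation}
In the second case $G$ will always be a line bundle.

\begin{proposition}\label{prop any sign}
Let $G$ be a smooth Hermitian holomorphic vector bundle on $X$, and let $\nu\ge0$ be a smooth Hermitian endomorphism of $G$ with $K_G+\nu\ge0$. Then for all $\alpha\in C_c^\infty(X,\mathrm{Hom}(E,G))$,
\begin{equation}\label{eq any sign}
\int\inner{(K_G+\nu)\alpha,\alpha}\le C\int\big(|\dbar\alpha|^2+\inner{\nu\alpha,\alpha}\big).
\end{equation}
\end{proposition}

\begin{proof}
After adding a small constant to $\nu$, we may assume that $\nu>0$ and $K_G+\nu>0$. Fix an open set $V$ with $\supp\alpha\subset V\Subset X$.

\emph{Case 1: $\widehat H(X,h)\le C$.} Let $W$ be the trivial bundle of rank $k+1$ with metric $(1+|z|^2)^kI$, and consider its section
$$e=(1+|z|^2)^{-k}\Big(\tbinom kj^{1/2}\bar z^j\Big)_{0\le j\le k}.$$
Then $|e|=1$, $De=0$ and $K_W=k(1+|z|^2)^{-2}$. Define $\sigma:G\to G\otimes W$ by $\sigma x=\nu^{1/2}x\otimes e$. We have $\sigma^\dagger\sigma=\nu$, and $D\sigma=(D\nu^{1/2})\otimes e$ is bounded on $V$ independently of $k$.

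Give the orthogonal sum $\widetilde G=G\oplus(G\otimes W)$ the holomorphic structure $(x,y)\mapsto(\dbar x,\dbar y+\sigma x)$. By \eqref{eq change},
$$K_{\widetilde G}=\begin{pmatrix}K_G+\nu&-(D\sigma)^\dagger\\-D\sigma&K_G\otimes I+k(1+|z|^2)^{-2}-\sigma\sigma^\dagger\end{pmatrix}.$$
This is positive on $V$ when $k$ is large. Inequality \eqref{eq dual} for $\widetilde G$ and $(\alpha,0)$ is exactly \eqref{eq any sign}.

\emph{Case 2: $r=1$ and $H(X,h)\le C$.} We may take $G$ trivial with metric $e^\phi$. Multiplying $\nu$ by a cut-off function equal to $1$ near $\overline V$, we arrange that $\nu\ge0$ has compact support and $\Delta\phi+\nu>0$ on $\overline V$. We shall supply the curvature $\nu$ by many weak logarithmic poles. They leave a term of order zero in the limit, as small holes do in the homogenization theorem of Cioranescu-Murat \cite{CM97}.

The function $\Gamma=\kappa*\log|\cdot|^2-\log|\cdot|^2$ is non-negative, vanishes outside $\DD$, and satisfies $\Delta\Gamma=\pi\kappa$ away from $0$. For small $\delta>0$, let $x_j$ be the finitely many points of $\{\nu>0\}$ that lie over the lattice $\delta^2(\mathbb Z+i\mathbb Z)$. Put
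$$t=\sum_jc_j\,\Gamma\Big(\frac{z-z(x_j)}{\delta}\Big),\qquad c_j=\frac{\delta^4\nu(x_j)}{\pi},$$
where the $j$-th term is taken on the disc of radius $\delta$ about $x_j$ and is extended by zero. Then $t\ge0$. Away from the points $x_j$ we have $\Delta t=\nu_\delta$, where
$$\nu_\delta=\delta^2\sum_j\nu(x_j)\,\kappa\Big(\frac{z-z(x_j)}{\delta}\Big).$$
After rescaling by $\delta$, this is a Riemann sum of mesh $\delta$. Hence $\nu_\delta\to\nu$ uniformly as $\delta\to0$. Since $\sum c_j$ stays bounded,
\begin{equation}\label{eq small}
\|t\|_{L^1}=O(\delta^2),\qquad\|\partial t\|_{L^1}=O(\delta).
\end{equation}

Near $x_j$, the function $e^{-t}$ equals $|z-z(x_j)|^{2c_j}$ times a smooth positive function. Thus $e^{-t}|\partial t|^2$ is integrable, $\Delta e^{-t}$ has no atoms, and
$$e^{-t}|\partial t|^2=\Delta e^{-t}+e^{-t}\nu_\delta$$
as distributions on $X$. By \eqref{eq small}, $e^{-t}\to1$ in $L^1_\loc$. Therefore
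\begin{equation}\label{eq weak}
e^{-t}|\partial t|^2\longrightarrow\nu\qquad(\delta\to0)
\end{equation}
as distributions. By positivity, the convergence also holds against compactly supported continuous functions.

For small $\delta$, the function $\phi+t$ is smooth and strictly subharmonic on $V\setminus\{x_j\}_j$. Let $\chi\in C^\infty(\RR)$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Apply \eqref{eq dual scalar} on $V\setminus\{x_j\}_j$ to $\phi+t$ and $\alpha e^{-t}\chi(t-L)$, and let $L\to\infty$. The integrands are dominated by a multiple of $e^{-t}(1+|\partial t|^2)$ on $\supp\alpha$, so
$$\int|\alpha|^2(\Delta\phi+\nu_\delta)e^{\phi-t}w\le C\int|\dbar\alpha-\alpha\dbar t|^2e^{\phi-t}w .$$
Expand the square and let $\delta\to0$. The mixed term tends to $0$ by \eqref{eq small}. Since $w$ is continuous, \eqref{eq weak} gives \eqref{eq any sign}.
\end{proof}

\begin{remark}
For a weight on an open Riemann surface, it suffices to take $U=X$ in Definition \ref{def H}. Indeed, given $\phi$ and $\alpha$ on $U$, extend $\phi$ smoothly from a neighborhood of $\supp\alpha$ so that it equals $|z|^2$ outside a compact set. Choose a smooth compactly supported $\nu\ge0$, vanishing near $\supp\alpha$, with $\Delta\phi+\nu>0$. Form $t$ as above, and let $s$ be holomorphic with simple zeros exactly at the $x_j$. For small $\delta$ we have $c_j<1$, so $\phi+t+\log|s|^2$ is subharmonic. Smooth it near the $x_j$ and test with $\alpha/s$. This gives \eqref{eq dual scalar}.
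\end{remark}

We now put Proposition \ref{prop any sign} in linear form. The measures $\rho,\xi,\zeta,P,Q,M$ below are modeled on the matrices of inner products of the pairs $(\alpha,\alpha)$, $(\bar D\alpha,\alpha)$, $(D\alpha,\alpha)$, $(\bar D\alpha,\bar D\alpha)$, $(D\alpha,D\alpha)$ and $(K_G\alpha,\alpha)$.

\begin{lemma}\label{lem measures}
Let $\rho,\xi,\zeta,P,Q,M$ be compactly supported $r\times r$ matrix-valued measures on $X$ such that
\begin{equation}\label{eq positive}
\begin{pmatrix}\rho&\xi\\\xi^*&P\end{pmatrix}\ge0,\qquad\begin{pmatrix}\rho&\zeta\\\zeta^*&Q\end{pmatrix}\ge0,\qquad M\ge0
\end{equation}
and
\begin{equation}\label{eq linear}
\partial\rho=\zeta+\xi^*,\qquad\dbar\zeta-\partial\xi=Q-P+M .
\end{equation}
Then $\int\tr(wM)\le C\int\tr(wP)$.
\end{lemma}

\begin{proof}
Convolution preserves \eqref{eq positive} and \eqref{eq linear}, and $w$ is continuous. We may thus assume that the six measures are smooth functions.

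Put $\rho_\eps=\rho+\eps I$ with $\eps>0$. Let $G$ be $X\times\CC^r$ with the metric $\rho_\eps$ and the holomorphic structure $\bar D=\dbar+\rho_\eps^{-1}\xi$. The first equation in \eqref{eq linear} says that the Chern derivative is $D=\partial+\rho_\eps^{-1}\zeta$. It also gives $\dbar\rho_\eps=\zeta^*+\xi$. Expanding $\bar DD-D\bar D$, we find
$$\rho_\eps K_G=\dbar\zeta-\partial\xi-\zeta^*\rho_\eps^{-1}\zeta+\xi^*\rho_\eps^{-1}\xi .$$
Define $\nu$ by $\rho_\eps\nu=P-\xi^*\rho_\eps^{-1}\xi$. By \eqref{eq positive} and the second equation in \eqref{eq linear}, we have $\nu\ge0$ and
$$\rho_\eps(K_G+\nu)=M+Q-\zeta^*\rho_\eps^{-1}\zeta\ge M\ge0 .$$

Take a real $\chi\in C_c^\infty(X)$ equal to $1$ near the supports of the six functions. Apply Proposition \ref{prop any sign} to $\alpha=\chi I$. The inner product on $\mathrm{Hom}(E,G)$ is $\inner{\alpha_1,\alpha_2}=\tr(w\alpha_2^*\rho_\eps\alpha_1)$, so
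$$\int\tr(wM)\le C\int\tr(wP)+C\eps\int|\dbar\chi|^2\tr w .$$
Now let $\eps\to0$.
\end{proof}

\section{Construction of the twist}\label{ss twist}

In this section we prove the one-dimensional results, starting with continuous metrics. The separation argument is in the spirit of Sullivan's duality between forms and positive currents \cite{Sul76}.

\begin{theorem}[=Theorem \ref{thm bundles}]\label{thm bundles'}
Let $h$ be a continuous Hermitian metric on $E=X\times\CC^r$ over an open Riemann surface $X$, and let $V\Subset X$ be open.
\begin{enumerate}
\item If \eqref{eq standing} holds and $C'>C$, then there are $(E_0,h_0)$ and $g$ on $V$ satisfying $\Theta_0>0$ and \eqref{eq twist}.
\item If such $(E_0,h_0)$ and $g$ exist, then $\widehat H(V,h)\le C'$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm bundles} follows, since each $\alpha$ in \eqref{eq dual} is supported in some $V\Subset X$.

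\begin{proof}
(1) For smooth $r\times r$ matrix functions $\tau=\tau^*$, $S=S^*$ and $\eta$ on $X$, consider the three Hermitian matrix functions
\begin{equation}\label{eq triple}
\begin{gathered}
\begin{pmatrix}S&(\dbar\tau-\eta)^*\\\dbar\tau-\eta&\tau\end{pmatrix},\qquad
\begin{pmatrix}\Delta\tau-\partial\eta-\dbar\eta^*-S&-\eta\\-\eta^*&w-\tau\end{pmatrix},\\
\tau-w/C' .
\end{gathered}
\end{equation}
We claim that for some choice all three are positive definite on $\overline V$.

Suppose not. In the Banach space of continuous triples on $\overline V$, the affine subspace \eqref{eq triple} then misses the open convex cone of positive definite triples. By the Hahn-Banach and Riesz theorems there are positive semi-definite matrix-valued measures
$$\begin{pmatrix}\rho'&\zeta\\\zeta^*&Q\end{pmatrix},\qquad\begin{pmatrix}\rho&\xi\\\xi^*&P\end{pmatrix},\qquad M$$
on $\overline V$, not all zero, whose pairing with \eqref{eq triple} is never positive. Explicitly, for all $\tau,S,\eta$,
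\begin{multline*}
\int\tr\big(S(\rho'-\rho)+\tau(Q-P+M)+(\Delta\tau)\rho\big)+\int\tr\big(w(P-M/C')\big)\\
+2\re\int\tr\big((\dbar\tau)\zeta-\eta(\zeta+\xi^*)-(\partial\eta)\rho\big)\le0 .
\end{multline*}
The part that is linear in $(\tau,S,\eta)$ must vanish. Varying $S$ gives $\rho'=\rho$, and varying $\eta$ gives $\partial\rho=\zeta+\xi^*$. Varying $\tau$ gives
$$Q-P+M=\dbar\zeta+\partial\zeta^*-\Delta\rho=\dbar\zeta-\partial\xi .$$
Thus Lemma \ref{lem measures} applies. Together with the constant part of the inequality, it yields
$$C'\int\tr(wP)\le\int\tr(wM)\le C\int\tr(wP).$$
Hence $P=M=0$, and $\xi=0$ by positivity. Then $Q=\dbar\zeta$ has total mass zero, so $Q=0$ and $\zeta=0$. Finally $\rho$ is constant and compactly supported, so $\rho=0$. This contradiction proves the claim.

Fix $\tau,S,\eta$ as in the claim. On $\overline V$ we have $w/C'<\tau<w$. Taking Schur complements and eliminating $S$, we obtain
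\begin{equation}\label{eq Riccati}
\Delta\tau-\partial\eta-\dbar\eta^*-(\dbar\tau-\eta)^*\tau^{-1}(\dbar\tau-\eta)>\eta(w-\tau)^{-1}\eta^* .
\end{equation}
Let $E_0$ be $V\times\CC^r$ with the metric $h_0=\tau^{-1}$ and the holomorphic structure $\dbar+N$, where $N=-\eta\tau^{-1}$. Let $g$ be the identity map. Then $g_{\bar z}=N$ and $h<h_0<C'h$.

For the metric $h_0$ and the trivial holomorphic structure, $D=\partial-(\partial\tau)\tau^{-1}$ and
\begin{gather*}
-K\tau=\Delta\tau-(\partial\tau)\tau^{-1}\dbar\tau,\qquad N^\dagger=-\eta^*\tau^{-1},\\
(DN)\tau=-\partial\eta+(\partial\tau)\tau^{-1}\eta .
\end{gather*}
By \eqref{eq change}, $\Theta_0\tau=-K_{E_0}\tau$ is the left-hand side of \eqref{eq Riccati} plus $\eta\tau^{-1}\eta^*$. Since $\tau^{-1}+(w-\tau)^{-1}=h_0(h_0-h)^{-1}h_0$, it follows that
$$\Theta_0h_0^{-1}>N(h_0-h)^{-1}N^*.$$
Equivalently, the block matrix with diagonal blocks $\Theta_0h_0^{-1}$, $h_0-h$ and upper right block $N$ is positive definite. Hence $\Theta_0>0$ and $h_0-h>N^*h_0\Theta_0^{-1}N$. This is \eqref{eq twist}.

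(2) Let $G$ and $\alpha$ be as in \eqref{eq dual}, with $U\subset V$, and put $\alpha_0=\alpha g^{-1}$. Identity \eqref{eq Bochner} on $\mathrm{Hom}(E_0,G)$ gives
$$\int\big(|K_G^{1/2}\alpha_0|^2+|\alpha_0\Theta_0^{1/2}|^2\big)\le\int|\dbar\alpha_0|^2 .$$
By \eqref{eq twist}, the map $J:E_0\to E\oplus E_0$ given by $J(gs)=(s,\Theta_0^{-1/2}g_{\bar z}s)$ is a contraction. Differentiating $\alpha=\alpha_0g$ gives $\dbar\alpha_0=(\dbar\alpha,\,-\alpha_0\Theta_0^{1/2})\circ J$. Therefore
$$|\dbar\alpha_0|^2\le|\dbar\alpha|^2+|\alpha_0\Theta_0^{1/2}|^2 .$$
We conclude that
$$\int|K_G^{1/2}\alpha|^2\le C'\int|K_G^{1/2}\alpha_0|^2\le C'\int|\dbar\alpha|^2,$$
as required.
\end{proof}

\begin{remark}
The proof does not use that the metrics on the two sides of \eqref{eq H} are proportional. If $Ch$ on the right is replaced by any continuous metric $h'$, then Theorem \ref{thm bundles} holds with $(1+\eps)h'$, $\eps>0$, in place of $C'h$. It therefore also characterizes the estimates with two weights.
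\end{remark}

We record a consequence of \eqref{eq decomposition}. Put $\theta=1-1/C$. For real $a\in C_c^\infty(X)$, integration by parts and $|\dbar\gamma|^2\le\theta\psi_{z\bar z}$ give
\begin{equation}\label{eq spectral}
\int(\varphi-b)\Delta(a^2)\ge\int\big(a^2\psi_{z\bar z}-4|a|\,|\partial a|\,|\dbar\gamma|\big)\ge-4\theta\int|\partial a|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm weights}]
\emph{Necessity.} Exhaust $X$ by connected open sets $V_j\Subset V_{j+1}$. Inequality \eqref{eq dual scalar} is linear in $e^\varphi$, so it can be averaged over small translations, as in \cite{Liu26,Mat26}. Hence, if $\eps_j\to0$ fast enough, the smooth weights $\varphi_j=\log(e^\varphi*\kappa_{\eps_j})$ satisfy $H(V_{j+1},\varphi_j)\le C$. They converge to $\varphi$ almost everywhere. Since $\varphi*\kappa_{\eps_j}\le\varphi_j\le e^\varphi*\kappa_{\eps_j}$, they also converge in $L^1_\loc$.

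Apply Theorem \ref{thm bundles'}(1) to $\varphi_j$ and $V_j\Subset V_{j+1}$, with $C'=C_j=C+1/j$. In a holomorphic frame of $E_0$, write $h_0=e^{-\psi_j}$ and $g=e^{-\gamma_j}$. Such a frame exists: in the notation of that proof, solve $\dbar\gamma_j=-N$ and take the frame $e^{\gamma_j}$. Put
$$b_j=\varphi_j-\psi_j-2\re\gamma_j,\qquad\beta_j=\dbar\gamma_j .$$
Then \eqref{eq twist} becomes
\begin{equation}\label{eq smooth stage}
0\le b_j\le\log C_j,\qquad\begin{pmatrix}\Delta\psi_j&\beta_j\\\bar\beta_j&1-e^{-b_j}\end{pmatrix}\ge0\qquad\text{on }V_j.
\end{equation}
For real $a\in C_c^\infty(X)$ and large $j$,
\begin{equation}\label{eq bound}
\int a^2|\beta_j|^2\le\int a^2\Delta\psi_j=\int(\varphi_j-b_j)\Delta(a^2)-4\re\int a\,(\partial a)\,\beta_j .
\end{equation}
The first term on the right is bounded. By the Cauchy-Schwarz inequality, $\beta_j$ is then bounded in $L^2_\loc$.

Pass to a subsequence along which $\beta_j\to\beta$, $b_j\to b$ and $1-e^{-b_j}\to\theta_\infty$ weakly in $L^2_\loc$. Then $0\le b\le\log C$, and $\theta_\infty\le1-e^{-b}$ by concavity. Solve $\dbar\gamma=\beta$ on $X$. By elliptic regularity, $\gamma\in W^{1,2}_\loc$. Put $\psi=\varphi-b-2\re\gamma$. In the sense of distributions,
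$$\Delta\psi_j=\Delta(\varphi_j-b_j)-2\re\partial\beta_j\longrightarrow\Delta\psi .$$
It follows from \eqref{eq smooth stage} that
\begin{equation}\label{eq matrix measure}
\begin{pmatrix}\Delta\psi&\dbar\gamma\\\partial\bar\gamma&1-e^{-b}\end{pmatrix}\ge0
\end{equation}
as a matrix-valued measure. In particular, $\psi$ agrees almost everywhere with a subharmonic function. The absolutely continuous part of \eqref{eq matrix measure} gives \eqref{eq decomposition}.

\emph{Sufficiency.} Assume \eqref{eq decomposition}, so that \eqref{eq matrix measure} holds. Denote convolution with $\kappa_\eps$ by a subscript $\eps$. By Jensen's inequality, $(1-e^{-b})_\eps\le1-e^{-b_\eps}$. Hence $\varphi_\eps,\psi_\eps,\gamma_\eps,b_\eps$ satisfy \eqref{eq decomposition} on any given $V\Subset X$ when $\eps$ is small.

Apply Theorem \ref{thm bundles'}(2) with $h_0=e^{-\psi_\eps-\eps|z|^2}$ and $g=e^{-\gamma_\eps}$. It gives \eqref{eq dual scalar} on $V$ for the weight $\varphi_\eps+\eps|z|^2$. We have $e^{\varphi_\eps}\to e^\varphi$ almost everywhere and $e^{\varphi_\eps}\le(e^\varphi)_\eps$, so the convergence holds in $L^1_\loc$. Thus \eqref{eq dual scalar} holds for $\varphi$.
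\end{proof}

The necessity argument also shows that $H(X,\varphi)\ge1$ for every weight, since \eqref{eq twist} forces $C'\ge1$.

\begin{proof}[Proof of Corollary \ref{cor real}]
Suppose that $b=\varphi-\psi-2\gamma$ is bounded. Subtracting a constant from $\psi$, we may assume that $b\ge-\log(1-\theta)$. Theorem \ref{thm weights} then applies.

Conversely, let $H(X,\varphi)\le C$, keep the notation of the last proof, and put $\theta=1-1/(C+1)$. The function $\lambda_j=\varphi_j-b_j$ is smooth on $V_j$. By \eqref{eq spectral}, the operator $v\mapsto-4\theta\Delta v+(\Delta\lambda_j)v$ is non-negative on $C_c^\infty(V_j)$. Let $v_j>0$ be its first Dirichlet eigenfunction on a smoothly bounded domain that contains $V_{j-1}$ and is relatively compact in $V_j$. Redefine
$$\gamma_j=2\theta\log v_j,\qquad\psi_j=\lambda_j-2\gamma_j .$$
On $V_{j-1}$ we then have
$$\Delta\psi_j=\Delta\lambda_j-4\theta\frac{\Delta v_j}{v_j}+4\theta\frac{|\partial v_j|^2}{v_j^2}\ge\frac{|\partial\gamma_j|^2}{\theta}.$$
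By \eqref{eq bound}, the gradients of the real functions $\gamma_j$ are bounded in $L^2_\loc$. Scale $v_j$ so that $\gamma_j$ has mean zero on a fixed disc. By Poincar\'e's inequality, a subsequence converges weakly in $W^{1,2}_\loc$ to a real function $\gamma$. Passing to the limit as before, we find that $\psi=\varphi-b-2\gamma$ is subharmonic and $|\gamma_z|^2\le\theta\psi_{z\bar z}$.
\end{proof}

\begin{example}\label{exa log}
On $\DD$, let $s=-\log|z|$ and $\varphi=c\log s$ with $c>0$. We claim that
$$H(\DD,\varphi)=\frac1{1-c}\quad\text{if }c<1,\qquad H(\DD,\varphi)=+\infty\quad\text{if }c\ge1 .$$
For the upper bound, take $\gamma=c\log s$, $b=-\log(1-c)$ and $\psi=-c\log s-b$ in \eqref{eq decomposition}.

For the lower bound, suppose that $H(\DD,\varphi)\le C$. Take $a=s^{1/2}\chi(L^{-1}\log s)$ in \eqref{eq spectral}, where $\chi\in C_c^\infty(\RR)$ is real and $\int\chi^2=1$. With derivatives taken in $s$, we have $\int|(a^2)''|\,ds=O(1)$ as $L\to\infty$, and
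$$\int\varphi\,(a^2)''\,ds=-cL,\qquad4\int(a')^2ds=L+O(1).$$
Hence $c\le1-1/C$, which proves the claim.

This weight is unbounded above near $0$, so it is not within bounded distance of a subharmonic function. Yet its constant tends to $1$ as $c\to0$.

For $c<1$ the same decomposition applies to the smooth weights $\varphi_\eps=c\log\log\frac{3}{|z|^2+\eps}$, $0<\eps<1$. For holomorphic $f$ with $f(0)=1$, the integral $\int_\DD|f|^2e^{-\varphi_\eps}$ has a positive lower bound independent of $\eps$, while $e^{-\varphi_\eps(0)}\to0$. So for no $C>1$ does $H\le C$ imply the extension theorem of \cite{Liu25} with a constant depending only on $C$.
\end{example}

\section{Higher dimensions and applications}\label{ss higher}

Theorem \ref{thm curves} follows from the next two lemmas. In both, $X$ and $h$ are as in that theorem, and the proofs apply equally to $H$ and $\widehat H$. The first adapts the restriction arguments of \cite{LXYZ26,Liu25,LZ26}.

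\begin{lemma}\label{lem restriction}
For every curve $\Sigma\subset X$ and every $q$, we have $H(\Sigma,h|_\Sigma)\le H_q(X,h)$.
\end{lemma}

\begin{proof}
Assume that $H_q(X,h)\le C$. Let $G=F^*$ and $\alpha$ be as in \eqref{eq dual} on an open set $U\subset\Sigma$, and take $V$ with $\supp\alpha\subset V\Subset U$. Since $\Sigma$ is an open Riemann surface, there are holomorphic maps $v_1,\dots,v_{n-1}:\Sigma\to\CC^n$ that span a complement of $T\Sigma$ at every point. The map $(x,y)\mapsto x+\sum y_jv_j(x)$ identifies $V\times\mathbb B_\eps$ with a relatively compact Stein open subset of $X$, where $\mathbb B_\eps\subset\CC^{n-1}$ is a small ball.

Pull $F$ back to this product and multiply its metric by $e^{-|y|^2}$. The result is Nakano positive. For $R>0$ and a continuous compactly supported section $f_0$ of $E\otimes F$ on $V$, put
\begin{align*}
\omega&=i\,dz\wedge d\bar z+R\sum i\,dy_j\wedge d\bar y_j,\\
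f&=f_0\,dz\wedge dy_1\wedge\dots\wedge dy_{n-1}\wedge d\bar z\wedge d\bar y_1\wedge\dots\wedge d\bar y_{q-1}.
\end{align*}
The form $f$ is $\dbar$-closed, and the curvature operator acts on it as $\Theta_F+(q-1)/R$. Solve the $\dbar$-equation for $f$ with the estimate \eqref{eq H}. Up to signs, $q$ of the coefficients of the solution satisfy
\begin{gather*}
\frac{\partial u_0}{\partial\bar z}+\sum_{j=1}^{q-1}\frac{\partial u_j}{\partial\bar y_j}=f_0,\\
\int_{V\times\mathbb B_\eps}\Big(|u_0|^2+R\sum_{j=1}^{q-1}|u_j|^2\Big)\le C\int_{V\times\mathbb B_\eps}\inner{\Theta_F^{-1}f_0,f_0}.
\end{gather*}
Let $R\to\infty$ and take a weak limit. We obtain a solution of $\partial u_0/\partial\bar z=f_0$ with the same bound. Pair this equation with $\alpha$, average over $y\in\mathbb B_\eps$, and let $\eps\to0$. Since $h$ is continuous, the Cauchy-Schwarz inequality gives
$$\Big|\int_Vf_0\cdot\alpha\Big|^2\le C\int_V\inner{\Theta_F^{-1}f_0,f_0}\int_V|\dbar\alpha|^2 .$$
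Taking the supremum over $f_0$ gives \eqref{eq dual}.
\end{proof}

\begin{lemma}\label{lem Crofton}
If $H(\Sigma,h|_\Sigma)\le C$ for all curves $\Sigma\subset X$, then $H_n(X,h)\le C$.
\end{lemma}

\begin{proof}
Let $U,\omega,F,\alpha$ be as in Lemma \ref{lem dual}. The form $\Xi_\alpha$ is continuous and compactly supported. By hypothesis and \eqref{eq dual}, $\int_\Sigma\Xi_\alpha\ge0$ for every closed one-dimensional submanifold $\Sigma$ of a neighborhood of $\supp\alpha$. It therefore suffices to approximate $\omega^{n-1}$ near $\supp\alpha$ by positive averages of such submanifolds.

Choose smoothly bounded strictly pseudoconvex open sets with $\supp\alpha\subset U_3\Subset U_2\Subset U_1\Subset U$. The space $H^2(U_1,\RR)$ is spanned by finitely many integral classes. Since $U_1$ is Stein, these are Chern classes of holomorphic line bundles, and every exact real $(1,1)$-form is $i\ddbar$-exact. Thus $\omega$ is a real linear combination of curvature forms of Hermitian holomorphic line bundles on $U_1$. Approximating the coefficients by rationals and rescaling, we may assume that on $U_2$ the form $\omega$ is the curvature form of a positive line bundle $L$.

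Let $(s_{k,j})_j$ be an orthonormal basis of the square integrable holomorphic sections of $L^k$ on $U_2$. As in \cite[Proposition 3.1]{Dem92}, the Ohsawa-Takegoshi theorem and the mean value inequality show that $k^{-1}\log\sum_j|s_{k,j}|^2\to0$ uniformly on $\overline{U_3}$. By Dini's theorem, this remains true for suitable finite partial sums.

These finite families define holomorphic maps $\Phi_k$ from $U_3$ to projective spaces. With the appropriate normalization of the Fubini-Study form, the local potentials of $k^{-1}\Phi_k^*\omega_{FS}$ converge uniformly to those of $\omega$. By the continuity of wedge products under uniform convergence of potentials \cite{BT76},
$$(k^{-1}\Phi_k^*\omega_{FS})^{n-1}\longrightarrow\omega^{n-1}$$
against compactly supported continuous forms. By Crofton's formula, the left-hand side is a positive multiple of the average of $[\Phi_k^{-1}(\Pi)]$ over the linear subspaces $\Pi$ of codimension $n-1$. By Sard's theorem, almost every $\Phi_k^{-1}(\Pi)$ is empty or a closed one-dimensional submanifold of $U_3$.
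\end{proof}

We finish with the two applications.

\begin{proof}[Proof of Corollary \ref{cor open}]
By Theorem \ref{thm curves}, we may assume that $X$ is an open Riemann surface. Put $\vartheta_j=\vartheta(\varphi_j)$. Decompose $\varphi_j=\psi_j+2\re\gamma_j+b_j$ by Theorem \ref{thm weights}, so that $\theta_j:=1-e^{-b_j}$ lies in $[0,\vartheta_j]$. The function
$$\ell(x_1,\dots,x_k)=\sum p_j\log(1-x_j)-\log\Big(1-\sum p_jx_j\Big)$$
is non-decreasing in each variable on $\prod[0,\vartheta_j]$, because $p_j\ge1$. Let $c=\ell(\vartheta_1,\dots,\vartheta_k)$ and put
$$\psi=\sum p_j\psi_j-c,\qquad\gamma=\sum p_j\gamma_j,\qquad b=\sum p_jb_j+c .$$
Then $\sum p_j\varphi_j=\psi+2\re\gamma+b$. This function is a weight, since functions in $W^{1,2}_\loc$ are locally exponentially integrable. From $c\ge\ell(\theta_1,\dots,\theta_k)$ and $\theta_j\le\vartheta_j$ we get
$$-\log\Big(1-\sum p_j\theta_j\Big)\le b\le-\log\Big(1-\sum p_j\vartheta_j\Big).$$
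The Cauchy-Schwarz inequality gives
$$|\gamma_{\bar z}|^2\le\Big(\sum p_j\theta_j\Big)\psi_{z\bar z}\le(1-e^{-b})\psi_{z\bar z}.$$
Theorem \ref{thm weights} now yields the inequality. Sharpness follows from Example \ref{exa log}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor distance}]
If $\varphi-d\le\psi\le\varphi$ with $\psi$ plurisubharmonic, then the estimate of \cite{Hor65,Dem82} for $k\psi$ gives $H_q(X,k\varphi)\le e^{kd}$.

Conversely, suppose that $k^{-1}\log H_q(X,k\varphi)\to d<+\infty$ along a subsequence, and let $\Sigma\subset X$ be a curve. By Lemma \ref{lem restriction}, Theorem \ref{thm weights} and \eqref{eq spectral}, there are functions $b_k$ on $\Sigma$ with $0\le b_k\le\log H_q(X,k\varphi)$ and
$$\int_\Sigma\Big(\varphi-\frac{b_k}{k}\Big)\Delta(a^2)\ge-\frac4k\int_\Sigma|\partial a|^2$$
for all real $a\in C_c^\infty(\Sigma)$. Let $\lambda$ be a weak limit point of $\varphi-b_k/k$. Then $\int\lambda\Delta(a^2)\ge0$. Taking for $a^2$ the translates of a mollifier, we see that $\lambda$ has a subharmonic representative. Since $\varphi$ is continuous, this representative satisfies $\varphi-d\le\lambda\le\varphi$ everywhere on $\Sigma$.

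Let $f:\CC\to\CC^n$ be a non-constant polynomial map with $f(\overline\DD)\subset X$. Apply the above to each component of the regular part of $f(\CC)\cap X$. Near $\overline\DD$, the function $\lambda\circ f$ is bounded and subharmonic outside a finite set. It extends subharmonically across that set, with the same bounds. Hence
$$\varphi(f(0))-d\le\frac1{2\pi}\int_0^{2\pi}\varphi(f(e^{it}))\,dt .$$
By uniform approximation, this holds for every holomorphic map $f$ from a neighborhood of $\overline\DD$ to $X$.

Let $\psi(x)$ be the infimum of the right-hand side over all such maps with $f(0)=x$. Then $\varphi-d\le\psi\le\varphi$. Poletsky's theorem \cite{Pol91} states that this infimum is plurisubharmonic or identically $-\infty$ for any upper semi-continuous $\varphi$ on a domain in $\CC^n$. So $\psi$ is plurisubharmonic, and the proof is complete.
\end{proof}

\end{document}
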